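\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ca}{\mathcal C}
\newcommand{\Rf}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capc}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Singular parts of reflectionless measures]{Singular parts of reflectionless measures on Widom sets: a characterization and a sharp mass bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
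Nazarov, Volberg and Yuditskii proposed, and Li recently completed, the construction of a reflectionless measure with a singular continuous component on a Widom set. We determine all singular measures that occur as singular parts in this way. In particular, every measure with compact Lebesgue-null support occurs. We also prove that the singular part carries at most the fraction $\tanh(W/2)$ of the total mass, where $W$ is the Widom sum. This bound is sharp, even for singular continuous parts of Hausdorff dimension one on sets that fail to be homogeneous by an arbitrarily slowly decaying factor.
\end{abstract}
\maketitle

\section{Introduction}

All measures are finite, positive and compactly supported in $\R$. We write $\|\mu\|=\mu(\R)$, $\mu=\mu_{ac}+\mu_s$ for the Lebesgue decomposition, $|S|$ for Lebesgue measure, and
\[
\Ca\mu(z)=\int\frac{d\mu(t)}{t-z},\qquad \Ca f(z)=\int\frac{f(t)\,dt}{t-z}.
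\]
A measure $\mu$ is \emph{reflectionless on} a compact set $S\subset\R$ if $\re\Ca\mu(t+i0)=0$ for Lebesgue-a.e.\ $t\in S$. Let $\Rf(S)$ be the set of measures that are supported in $S$ and reflectionless on $S$.

For a nonpolar compact $E\subset\R$, let $G_E$ be the Green function of $\widehat\C\setminus E$ with pole at $\infty$. A \emph{gap} is a bounded component of $\R\setminus E$. We call $E$ a \emph{Widom set} if it is Dirichlet regular and
\[
W(E):=\sum_{I\text{ a gap of }E}\ \max_I G_E<\infty .
\]

\subsection*{Previous results}
Sodin and Yuditskii \cite{SY} showed that all measures in $\Rf(E)$ are absolutely continuous if $E$ is \emph{homogeneous}, that is, if $|E\cap[x-r,x+r]|\ge cr$ for some $c>0$, all $x\in E$ and all $r\le1$. Poltoratski and Remling \cite[Theorems 1.1 and 1.2]{PR} proved, for arbitrary $E$, that $E$ has density zero at $\mu_s$-almost every point. They also proved that an atom at $x$ is possible exactly when $\int_E|t-x|^{-1}dt<\infty$. For singular continuous parts they obtained necessary conditions only.

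Atoms do occur on Widom sets; see \cite{GY,NVY} and \cite[Section 4]{Y}, where the first example is attributed to Hasumi. A construction of a singular continuous component on a Widom set was outlined by Nazarov, Volberg and Yuditskii \cite{NVY} and completed by Li \cite[Theorem 1.1]{Li}. Li's theorem is the strongest existence result we know of. It gives a Widom set $E$, consisting of a null Cantor set $K$ and countably many intervals, and an atomless probability measure $\mu\in\Rf(E)$ with $\supp\mu=E$, $\mu_s=\mu|_K$ and the stated bound $\mu(K)\ge\frac12e^{-1/32}$. The set $K$ and the measure $\mu_s$ are outputs of an induction and are not prescribed. Since $K$ is covered by $2^n$ intervals of length at most $4^{-n}$, its Hausdorff dimension is at most $1/2$.

In the other direction, the Smirnov class property of reflectionless functions (\cite{SY}; see \cite[Section 2]{Y}) and Jensen's inequality give $\|\mu_s\|\le(1-e^{-W(E)})\|\mu\|$.

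\subsection*{New results}
Let $S\subset\R$ be compact. Call a pair $(K,f)$ \emph{admissible for $S$} if $K\subset S$ is compact and $f$ is a real measurable function with $|f|\le\frac12\one_S$ that vanishes in a neighbourhood of $K$. For a singular measure $\sigma$ supported in $S$, put
\[
M(\sigma,S)=\sup\Big\{\int_K e^{\Ca f(x)}\,d\sigma(x):\ (K,f)\text{ admissible for }S\Big\}.
\]
If $|S|=0$, then $M(\sigma,S)=\|\sigma\|$. The quantities $M$ and $W$ and the reflectionless property are invariant under affine changes of variable.

Our first theorem describes the possible singular parts on a fixed set.

\begin{theorem}\label{t:dual}
Let $S\subset\R$ be compact and let $\sigma\ne0$ be a singular measure supported in $S$. The following are equivalent.
\begin{enumerate}
\item[(a)] $M(\sigma,S)<\infty$.
\item[(b)] Some measure $\nu\ge\sigma$, not necessarily supported in $S$, is reflectionless on $S$.
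\item[(c)] Some $\mu\in\Rf(S)$ has $\mu_s=\sigma$.
\end{enumerate}
If they hold, then $M(\sigma,S)=\min\{\|\mu\|:\mu\in\Rf(S),\ \mu_s=\sigma\}$.
\end{theorem}

For a point mass, $M(\delta_x,S)=\exp\big(\frac12\int_S|t-x|^{-1}dt\big)$. This recovers the atom criterion of \cite{PR} for compact sets, and the formula for the largest atom in \cite[Section 4]{Y}.

The second theorem shows that the Widom condition places no restriction on the singular part.

\begin{theorem}\label{t:widom}
Let $S\subset(-1,1)$ be compact, let $\sigma\neq0$ be a singular measure supported in $S$ with $M(\sigma,S)<\infty$, and let $\eps>0$. Then there are a Widom set $E$ with $S\subset E\subset[-1,1]$ and a measure $\mu\in\Rf(E)$ such that
\[
\mu_s=\sigma,\qquad \supp\mu=E,\qquad \|\mu\|\le M(\sigma,S)+\eps,\qquad |E\setminus S|\le\eps,
\]
and $E\setminus S$ is a countable disjoint union of nondegenerate closed intervals. Consequently:
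\begin{enumerate}
\item[(a)] A singular measure $\sigma\ne0$ is the singular part of some $\mu\in\Rf(E)$, for some Widom set $E$, if and only if $M(\sigma,\supp\sigma)<\infty$.
\item[(b)] Every $\sigma\neq0$ with $|\supp\sigma|=0$ is such a singular part, and one can require $\|\mu_{ac}\|\le\eps$.
\end{enumerate}
\end{theorem}

The condition in (a) is not automatic. It fails, for example, if $\sigma$ has an atom and $\supp\sigma$ is a nondegenerate interval.

The size of the Widom sum does restrict the singular mass.

\begin{theorem}\label{t:tanh}
If $E$ is a Widom set and $\mu\in\Rf(E)$, then
\[
\|\mu_s\|\le\tanh\big(W(E)/2\big)\,\|\mu\| .
\]
\end{theorem}

This bound is optimal, even within a very restricted class of examples.

\begin{theorem}\label{t:sharp}
Let $w>0$ and $0<m<\tanh(w/2)$. Let $\varphi:(0,1]\to(0,\infty)$ satisfy $\varphi(r)\to0$ as $r\to0$. Then there are a Widom set $E\subset[-1,1]$, consisting of a null Cantor set $K$ and countably many nondegenerate closed intervals, and an atomless probability measure $\mu\in\Rf(E)$ with $\supp\mu=E$ and $\mu_s=\mu|_K$, such that
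\[
W(E)<w,\qquad \mu(K)>m,
\]
and, for some $r_0>0$, all $x\in E$ and all $0<r\le r_0$,
\begin{equation}\label{e:gauge}
\mu_s([x-r,x+r])\le \frac r{\varphi(r)},\qquad |E\cap[x-r,x+r]|\ge r\varphi(r).
\end{equation}
\end{theorem}

Theorem \ref{t:sharp} contains Li's theorem, with $\frac12e^{-1/32}$ replaced by any number less than $1$. It also shows that the homogeneity constant in the Sodin--Yuditskii theorem cannot be replaced by any function tending to zero, even if $W(E)$ is assumed small. For $\varphi(r)=1/\log(e/r)$, the measure $\mu_s$ vanishes on every set of Hausdorff dimension less than one. In that case also $\int_E|t-x|^{-1}dt=\infty$ for all $x\in E$, so \emph{no} measure in $\Rf(E)$ has an atom. An application to Jacobi matrices is given in Section \ref{s:jacobi}.

\subsection*{Methods and credit}
We do not use the mass-splitting induction of \cite{NVY,Li}. The measure comes from a variational problem. The set is obtained by filling the complement of $S$ with fine periodic arrays of intervals.

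Several ingredients are borrowed. Perturbing the Krein function on the reflectionless set is the idea behind the necessary conditions in \cite{PR}. Weak limits of Krein functions are used in \cite[Section 3]{NVY}. The estimate \eqref{e:screen} is the argument of Li's screening lemma \cite[Lemma 3.1]{Li}. For standard potential theory we refer to \cite{Ra}, and for finite-gap sets and their covering maps to \cite[Chapters 5 and 9]{Si}.

\section{Preliminaries}

Let $\mu\ne0$ be supported in $[\alpha,\beta]$. The boundary values $\Ca\mu(t+i0)$ are finite and nonzero almost everywhere. The \emph{Krein function}
$\xi_\mu(t)=\pi^{-1}\arg\Ca\mu(t+i0)\in[0,1]$
equals $0$ for $t<\alpha$ and $1$ for $t>\beta$. The measure $\mu$ is reflectionless on $S$ exactly when $\xi_\mu=\frac12$ a.e.\ on $S$. The classical exponential representation \cite{AD} reads
\begin{equation}\label{e:exp}
\Ca\mu(z)=\frac{\|\mu\|}{\beta-z}\exp\int_\alpha^\beta\frac{\xi_\mu(t)\,dt}{t-z}.
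\end{equation}
Conversely, any positive mass and any measurable $\xi:[\alpha,\beta]\to[0,1]$ define through \eqref{e:exp} a measure on $[\alpha,\beta]$ with that mass and that Krein function.

\begin{lemma}\label{l:krein}
Let $\mu\neq0$.
\begin{enumerate}
\item[(a)] Suppose that $f$ vanishes outside a compact set $L$ and $0\le\xi_\mu+f\le1$ a.e. Then $e^{\Ca f}\Ca\mu=\Ca\mu^f$ for a measure $\mu^f$ with mass $\|\mu\|$ and Krein function $\xi_\mu+f$. On $\R\setminus L$ we have $\mu^f=e^{\Ca f}\mu$. In particular,
\begin{equation}\label{e:basic}
\int_{\R\setminus L}e^{\Ca f}\,d\mu\le\|\mu\| .
\end{equation}
\item[(b)] If $\mu_n\to\mu$ weakly and all the measures are supported in $[\alpha,\beta]$, then $\xi_{\mu_n}\to\xi_\mu$ weak-$*$ in $L^\infty[\alpha,\beta]$.
\item[(c)] For $x\in\R$ and $r>0$,
\[
\frac1r\int_{x-r}^{x+r}|\Ca\mu(t+i0)|^{1/2}\,dt\le9\,|\Ca\mu(x+ir)|^{1/2}.
\]
\end{enumerate}
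\end{lemma}

\begin{proof}
(a) The first assertion follows from \eqref{e:exp} and its converse, with $[\alpha,\beta]\supset L\cup\supp\mu$. The function $u=e^{\Ca f}$ is analytic off $L$ and real on $\R\setminus L$. For a compact interval $I$ disjoint from $L$, the function
\[
u(z)\Ca\mu(z)-\Ca(u\one_I\mu)(z)=u(z)\Ca(\one_{\R\setminus I}\mu)(z)+\int_I\frac{u(z)-u(t)}{t-z}\,d\mu(t)
\]
is analytic across the interior of $I$ and real there. Stieltjes inversion gives $\mu^f=u\mu$ on the interior of $I$.

(b) Every weak-$*$ limit point of $(\xi_{\mu_n})$ represents $\Ca\mu$ in \eqref{e:exp}, so it equals $\xi_\mu$.

(c) This is Kolmogorov's argument. Put $F=\Ca\mu$. In the upper half-plane, the harmonic function $\re(e^{-i\pi/4}F^{1/2})$ lies between $|F|^{1/2}/\sqrt2$ and $|F|^{1/2}$. Being positive, it dominates the Poisson integral of its boundary values. The Poisson kernel for $x+ir$ is at least $1/(2\pi r)$ on $[x-r,x+r]$, and $2\sqrt2\pi<9$.
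\end{proof}

We write $\omega_E$ for the equilibrium measure of $E$ and define $G_E$ on all of $\C$ by
\begin{equation}\label{e:green}
G_E(z)=\int\log|z-t|\,d\omega_E(t)-\log\capc E .
\end{equation}
This function is nonnegative and subharmonic, and it decreases when $E$ increases. It vanishes at the regular points of $E$. Hence it vanishes Lebesgue-a.e.\ on $E$, and everywhere on each nondegenerate interval contained in $E$. We abbreviate $\Gamma(z)=G_{[-1,1]}(z)=\log|z+\sqrt{z^2-1}|$.

\section{Proof of Theorem \ref{t:dual}}

Write $M=M(\sigma,S)$. If $\nu\neq0$ is reflectionless on $S$ and $(K,f)$ is admissible, then $0\le\xi_\nu+f\le1$ a.e. So \eqref{e:basic} gives
\begin{equation}\label{e:weak}
\int_Ke^{\Ca f}\,d\nu\le\|\nu\| .
\end{equation}
Thus (b) implies (a), with $M\le\|\nu\|$. Clearly (c) implies (b). It remains to assume $M<\infty$ and to find $\mu\in\Rf(S)$ with $\mu_s=\sigma$ and $\|\mu\|\le M$.

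\smallskip
\emph{Step 1: separated sets.} Let $K,L\subset S$ be disjoint compact sets with $\sigma(K)>0$. We construct a measure $\nu\ge\one_K\sigma$, supported in $K\cup L$ and reflectionless on $L$, with $\|\nu\|\le M$.

The set $\mathcal B$ of real functions $f$ with $|f|\le\frac12\one_L$ is convex, and it is compact and metrizable in the weak-$*$ topology. Since $\dist(K,L)>0$, the functional
\[
\Phi(f)=\int_Ke^{\Ca f}\,d\sigma
\]
is weak-$*$ continuous on $\mathcal B$ by bounded convergence. Let $f$ maximize it, and put $\tau=e^{\Ca f}\one_K\sigma$. Then $0<\|\tau\|\le M$. For every $g\in\mathcal B$,
\[
0\ge\frac{d}{ds}\Big|_{s=0}\Phi\big(f+s(g-f)\big)=\int\Ca(g-f)\,d\tau=-\int_L(g-f)(t)\,\Ca\tau(t)\,dt .
\]
The function $\Ca\tau$ is real and strictly increasing on each component of $\R\setminus K$, so it has at most countably many zeros there. Choosing $g=-\frac12\one_L\sgn\Ca\tau$, we conclude that
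\[
f=-\tfrac12\sgn\Ca\tau\quad\text{a.e.\ on }L .
\]
On $L$ we have $\xi_\tau=0$ where $\Ca\tau>0$, and $\xi_\tau=1$ where $\Ca\tau<0$. In both cases $\xi_\tau-f=\frac12$. By Lemma \ref{l:krein}(a), the measure $\nu=\tau^{-f}$ is reflectionless on $L$ and has mass $\|\tau\|$. Off $L$ it equals $e^{-\Ca f}\tau=\one_K\sigma$.

\smallskip
\emph{Step 2: passage to the limit.} Since $\sigma$ is singular, there are increasing compact null sets $K_n\subset S$ with $0<\sigma(K_n)\to\|\sigma\|$. Choose compact sets $L_n\subset S\setminus K_n$ with $|S\setminus L_n|\to0$. Let $\nu_n$ be the measure given by Step 1 for $K_n$ and $L_n$.

A subsequence of $(\nu_n)$ converges weakly to a measure $\mu$ supported in $S$, with $\mu\ge\sigma$ and $\|\mu\|\le M$. Since $\xi_{\nu_n}\to\frac12$ in $L^1(S)$, Lemma \ref{l:krein}(b) shows that $\mu\in\Rf(S)$.

\smallskip
\emph{Step 3: there is no extra singular mass.} Put $\rho=\mu_s-\sigma\ge0$. Let $T\subset S$ be a compact null set and let $\delta>0$. Choose an admissible pair $(K,f)$ with $\int_Ke^{\Ca f}d\sigma>M-\delta$.

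Redefine $f$ to be zero in a small neighbourhood of $T$. Since $|T|=0$ and $f$ vanishes near $K$, the resulting change in $\Ca f$ is uniformly small on $K$. So we may keep the strict inequality. Now both pairs $(K\cup T,\pm f)$ are admissible. Applying \eqref{e:weak} to $\mu\ge\sigma+\rho$ gives
\[
\int_Te^{\Ca f}\,d\rho\le M-\int_Ke^{\Ca f}\,d\sigma<\delta,\qquad \int_Te^{-\Ca f}\,d\rho\le M .
\]
By the Cauchy--Schwarz inequality, $\rho(T)^2\le M\delta$. Hence $\rho$ vanishes on all compact null sets. As $\rho$ is singular, $\rho=0$. \qed

\section{Thin Widom sets containing a given compact set}

\begin{proposition}\label{p:thin}
Let $S\subset(-1,1)$ be nonempty and compact, let $U=[-1,1]\setminus S$, and let $\eta>0$. Let $\theta:U\to(0,\frac12]$ be continuous, with
\[
\int_U\log\frac1{\theta(t)}\,dt<\infty .
\]
Then there is a Widom set $E$ with $S\cup\{\pm1\}\subset E\subset[-1,1]$ and the following properties.
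\begin{enumerate}
\item[(i)] $E\setminus S$ is a disjoint union of nondegenerate closed intervals that accumulate only at $S$, and $|E\setminus S|\le\eta+\int_U\theta$. Every open set that meets $E$ meets it in positive measure.
\item[(ii)] If $f$ is real, $|f|\le\frac12\one_E$, and $f$ vanishes near $S$, then there is a real $g$ vanishing near $S$ such that $|g|\le\frac12\theta\one_U$ and $|\Ca f-\Ca g|\le\eta$ on $S$.
\item[(iii)] If $x\in E$ and $[x-r,x+r]\subset[-1,1]$, then $|E\cap\Delta|\ge\frac14\int_{\Delta\cap U}\theta$ for at least one of the intervals $\Delta=[x-r,x]$ and $\Delta=[x,x+r]$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} Write $U$ as a union of nondegenerate closed intervals $I_k=[a_k,b_k]$, $k\ge1$, with disjoint interiors. Choose them so that each compact subset of $U$ meets only finitely many, and so that
\[
\theta_k:=\min_{I_k}\theta\ge\tfrac12\max_{I_k}\theta .
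\]
Put
\[
d_k=\dist(I_k,S),\qquad \kappa_k=\min\big(\tfrac13|I_k|,\ 2^{-k-2}\eta d_k\big),\qquad Z_k=[a_k,a_k+\kappa_k]\cup[b_k-\kappa_k,b_k].
\]
Divide $I_k$ into $N_k$ equal closed intervals, called \emph{cells}, of length $\delta_k=|I_k|/N_k$. Take $N_k$ so large that
\begin{equation}\label{e:delta}
\delta_k<\kappa_k/2,\qquad |I_k|\delta_k\le2^{-k-1}\eta d_k^2,\qquad \sqrt{\delta_k}\le2^{-k}\theta_k\kappa_k^2 .
\end{equation}
Define
\[
P_k=\{t\in\R:\dist(t,a_k+\delta_k\mathbb Z)\le\theta_k\delta_k/2\},\qquad
E=S\cup\bigcup_k\big(Z_k\cup(P_k\cap I_k)\big).
\]
The set $E$ is compact and contains the endpoints of all cells. For each cell $Q$, the set $Q\setminus E$ is an open interval or is empty. So each gap of $E$ lies in a cell, and each cell contains at most one gap.

\smallskip
\emph{Proof of (i).} Each $E\cap I_k$ is a finite union of nondegenerate closed intervals, and the middle third of $I_k$ contains a gap. This gives the description of $E\setminus S$. Since $d_k\le2$,
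\[
|E\setminus S|\le\sum_k\big(2\kappa_k+\theta_k|I_k|\big)\le\eta+\int_U\theta .
\]
An open interval that meets $S$ either lies in $S$ or contains some $I_k$. This gives the last assertion.

\smallskip
\emph{Proof of (ii).} The function $f$ vanishes outside finitely many $I_k$. Put $f_0=f\one_{P_k}$ on each $I_k$. On each cell let $g$ be the average of $f_0$ over that cell, and put $g=0$ off $U$. Then $|g|\le\theta_k/2\le\theta/2$ a.e.\ on $I_k$.

On $I_k$ we have $|f-f_0|\le\one_{Z_k}$ and $|f_0-g|\le1$, and $f_0-g$ has mean zero on each cell. For $x\in S$, the oscillation of $t\mapsto1/(t-x)$ on a cell of $I_k$ is at most $\delta_k/d_k^2$. Therefore
\[
|\Ca f(x)-\Ca g(x)|\le\sum_k\Big(\frac{2\kappa_k}{d_k}+\frac{|I_k|\delta_k}{d_k^2}\Big)\le\eta .
\]

\smallskip
\emph{Proof of (iii).} If $Q'$ is a subinterval of a cell $Q\subset I_k$ and contains an endpoint of $Q$, then
\[
|E\cap Q'|\ge\min(|Q'|,\theta_k\delta_k/2)\ge\tfrac12\theta_k|Q'|\ge\tfrac14\int_{Q'}\theta .
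\]
If $x$ is not interior to a cell, sum this inequality over the cells meeting $\Delta$, for either choice of $\Delta$. If $x$ is interior to a cell $Q$, then the part of $Q$ on one side of $x$ lies entirely in $E$. Take $\Delta$ on that side and treat the other cells as before.

\smallskip
It remains to show that $E$ is a Widom set. Write $G=G_E$.

\smallskip
\emph{Step 1: an integral bound.} By \eqref{e:green}, Minkowski's inequality and scaling,
\[
\|G(\cdot+s)-G\|_{L^2(\R)}\le\Big(\int_\R\log^2\Big|1+\frac st\Big|\,dt\Big)^{1/2}=C_0\sqrt s\qquad(s>0),
\]
where $C_0$ is an absolute constant. The function $G$ vanishes on $P_k\cap I_k$. Hence its integral over $(P_k\cap I_k)+s$ is at most $C_0\sqrt{2s}$. The translates with $s=j\theta_k\delta_k/2$, where $j$ is an integer and $0\le j<2/\theta_k$, cover $I_k$. There are at most $3/\theta_k$ of them, and each has $s<\delta_k$. By \eqref{e:delta},
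\begin{equation}\label{e:int}
\int_{I_k}G(t)\,dt\le5C_0\,2^{-k}\kappa_k^2 .
\end{equation}

\smallskip
\emph{Step 2: a linear bound on vertical lines.} Let $X$ be the set of all points $a_k+\kappa_k/2$ and $b_k-\kappa_k/2$. Then $x_*:=\sup_{x\in X}|x|<1$, and $\dist(X,I_k\setminus Z_k)\ge\kappa_k/2$ for every $k$. Also $G=0$ on each $Z_k$ and a.e.\ on $S$. So for all $x\in X$,
\[
\frac1\pi\int_\R\frac{G(t)\,dt}{(t-x)^2}\le
\frac1\pi\int_{|t|>1}\frac{G(t)\,dt}{(|t|-x_*)^2}+\frac1\pi\sum_k\frac4{\kappa_k^2}\int_{I_k}G=:A .
\]
Here $0<A<\infty$, by \eqref{e:int} and the logarithmic growth of $G$.

For real $t$, the function $\log|z-t|$ is the Poisson integral of its boundary values in each half-plane. By \eqref{e:green} and Fubini's theorem, so is $G$. Hence
\begin{equation}\label{e:lin}
G(x+iy)\le A|y|\qquad(x\in X,\ y\in\R).
\end{equation}

\smallskip
\emph{Step 3: comparison with a periodic set.} Consider the classical Phragm\'en--Lindel\"of function of $P_k$,
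\[
H_k(z)=\frac{\delta_k}\pi\,\Gamma\Big(\frac{\sin(\pi(z-a_k)/\delta_k)}{\sin(\pi\theta_k/2)}\Big).
\]
The argument of $\Gamma$ lies in $[-1,1]$ exactly when $z\in P_k$. So $H_k$ is continuous and nonnegative on $\C$, and harmonic off $P_k$. We have $\Gamma(\sin\zeta)=|\im\zeta|$. We also have $\Gamma(\lambda\zeta)\ge\Gamma(\zeta)$ for $\lambda\ge1$, because the sublevel sets of $\Gamma$ are convex and contain $0$. Therefore $H_k(z)\ge|\im z|$. Since $\sin(\pi\theta_k/2)\ge\theta_k$,
\[
H_k\le\gamma_k:=\frac{\delta_k}\pi\log\frac2{\theta_k}\qquad\text{on }\R .
\]

The function $G-AH_k$ is upper semicontinuous on $\C$ and subharmonic on
\[
D_k=\{z:\ a_k+\kappa_k/2<\re z<b_k-\kappa_k/2\}\setminus P_k .
\]
It is nonpositive on $\partial D_k$, by \eqref{e:lin} and because $G=0$ on $P_k\cap I_k$. It tends to $-\infty$ as $z\to\infty$ in $D_k$. By the maximum principle it is nonpositive on $D_k$. Since also $G=0$ on $Z_k$, we obtain
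\begin{equation}\label{e:sup}
G\le A\gamma_k\qquad\text{on }I_k .
\end{equation}
There are at most $N_k$ gaps in $I_k$. Hence
\[
W(E)\le A\sum_kN_k\gamma_k=\frac A\pi\sum_k|I_k|\log\frac2{\theta_k}\le\frac A\pi\int_U\log\frac4\theta<\infty .
\]

\smallskip
\emph{Step 4: regularity.} The points of $E\setminus S$ are regular by (i). The last display shows that $\gamma_k\to0$. By \eqref{e:sup}, the function equal to $G$ on $\R\setminus S$ and to $0$ on $S$ is continuous at every point of $S$. It agrees with $G$ almost everywhere, so its Poisson integral is $G$. Hence $G(z)\to0$ as $z\in\C\setminus E$ tends to any point of $S$, and these points are regular too.
\end{proof}

\section{Proof of Theorem \ref{t:widom}}\label{s:widom}

By Theorem \ref{t:dual} there is $\nu\in\Rf(S)$ with $\nu_s=\sigma$ and $\|\nu\|=M(\sigma,S)$. If $|S|=0$, then $\nu=\sigma$. The function $F=\Ca\nu$ is real and continuous on $U=[-1,1]\setminus S$. For $0<\eta\le1$ put
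\begin{equation}\label{e:theta}
\theta(t)=\frac{\eta}{2(1+|F(t)|)},\qquad t\in U .
\end{equation}
By Lemma \ref{l:krein}(c), $\log(1/\theta)$ is integrable on $U$. Let $E$ be the Widom set given by Proposition \ref{p:thin}. Then $|E\setminus S|\le2\eta$. We claim that
\begin{equation}\label{e:ME}
M(\sigma,E)\le e^\eta\big(M(\sigma,S)+\eta\big).
\end{equation}

Let $\tilde\nu=\nu+\eta\,\omega_{[-1,1]}$ and $\xi=\xi_{\tilde\nu}$. On $(-1,1)$ we have $\Ca\omega_{[-1,1]}(t+i0)=i/\sqrt{1-t^2}$. Hence $\xi=\frac12$ a.e.\ on $S$. Almost everywhere on $U$, the real part of $\Ca\tilde\nu(t+i0)$ is $F(t)$ and the imaginary part is at least $\eta$. Therefore
\begin{equation}\label{e:room}
\min(\xi,1-\xi)\ge\frac{\sin\pi\xi}\pi\ge\frac1\pi\,\frac\eta{\eta+|F|}\ge\frac\theta2\qquad\text{a.e.\ on }U .
\end{equation}

Let $(K,f)$ be admissible for $E$. In estimating $\int_Ke^{\Ca f}d\sigma$ we may assume that $K\subset S$. We may also assume that $f\one_U$ vanishes near $S$. Indeed, setting $f=0$ on $\{0<\dist(\cdot,S)<1/n\}$ changes $\Ca f$ on $K$ by an amount that tends uniformly to zero as $n\to\infty$.

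Apply Proposition \ref{p:thin}(ii) to $f\one_U$ to obtain $g$, and put $f_1=f\one_S+g$. Then $f_1$ vanishes near $K$, and $|\Ca f-\Ca f_1|\le\eta$ on $K$. By \eqref{e:room}, $0\le\xi+f_1\le1$ a.e. So \eqref{e:basic} gives
\[
\int_Ke^{\Ca f}\,d\sigma\le e^\eta\int_Ke^{\Ca f_1}\,d\tilde\nu\le e^\eta\|\tilde\nu\| ,
\]
which proves \eqref{e:ME}.

Now apply Theorem \ref{t:dual} on $E$. It gives $\mu\in\Rf(E)$ with $\mu_s=\sigma$ and $\|\mu\|=M(\sigma,E)$. For small $\eta$, the required bounds on $\|\mu\|$ and $|E\setminus S|$ hold. The density of $\mu_{ac}$ is $\pi^{-1}|\Ca\mu(t+i0)|>0$ a.e.\ on $E$. So $\supp\mu=E$ by Proposition \ref{p:thin}(i).

After an affine change of variable, the choice $S=\supp\sigma$ gives (b) and the sufficiency in (a). For necessity, suppose that $\mu\in\Rf(E)$ and $\mu_s=\sigma$. Then $\mu\ge\sigma$ is reflectionless on $\supp\sigma\subset E$, and Theorem \ref{t:dual} gives $M(\sigma,\supp\sigma)<\infty$. \qed

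\section{Proof of Theorem \ref{t:tanh}}

Assume $\|\mu\|=1$ and put $b=e^{-W(E)}$. Since $\tanh(W(E)/2)=(1-b)/(1+b)$, we must show that
\begin{equation}\label{e:goal}
\|\mu_{ac}\|\ge\frac{2b}{1+b}.
\end{equation}

\emph{Step 1: finite-gap approximation.} Enumerate the gaps of $E$, and let $E_n$ be the convex hull of $E$ with the first $n$ gaps removed. If there are only finitely many gaps, keep $n$ equal to their number throughout. As $E$ has no isolated points, $E_n$ consists of $n+1$ nondegenerate intervals. Since $G_{E_n}\le G_E$, we have $W(E_n)\le W(E)$.

Let $\mu_n$ be the probability measure whose Krein function is $\frac12$ on $E_n$ and $\xi_\mu$ elsewhere. Since $|E_n\setminus E|\to0$, formula \eqref{e:exp} shows that $\mu_n\to\mu$ weakly.

On the $j$th gap, $\Ca\mu$ is real and increasing. So there is a point $x_j$ in the closure of this gap such that, within the gap, $\xi_\mu=1$ to the left of $x_j$ and $\xi_\mu=0$ to the right. Let $Q_n$ be the monic polynomial whose zeros are the $2n+2$ endpoints of $E_n$. Let $c_j$ be the maximum point of $G_{E_n}$ in the $j$th gap, and write $\omega_n=\omega_{E_n}$. Then
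\[
\Ca\mu_n(z)=-\frac{\prod_{j=1}^n(z-x_j)}{\sqrt{Q_n(z)}},\qquad
\Ca\omega_n(z)=-\frac{\prod_{j=1}^n(z-c_j)}{\sqrt{Q_n(z)}} .
\]
The first formula follows from \eqref{e:exp}. The second is the standard formula for the equilibrium measure of a finite-gap set. Thus both measures are absolutely continuous, and
\[
\mu_n=h\,\omega_n,\qquad h(z)=\prod_{j=1}^n\frac{z-x_j}{z-c_j},\qquad h\ge0\text{ on }E_n,\qquad h(\infty)=1 .
\]

The density of $\omega_n$ on $E_n$ is $\rho_n(t)=\pi^{-1}|Q_n(t)|^{-1/2}\prod_j|t-c_j|$. Applying \eqref{e:green} at the points $c_j$ and at the zeros of $Q_n$ gives the familiar identity
\[
\int_{E_n}\rho_n\log(\pi\rho_n)\,dt=W(E_n)-\log\capc E_n .
\]
The right side is at most $W(E)-\log\capc E$. So the densities $\rho_n$ are uniformly integrable. Given $\delta>0$, we can therefore choose an open set $O\subset\R$ with
\begin{equation}\label{e:O}
\mu_s(\R\setminus O)=0,\qquad \omega_n(O)\le\delta\quad\text{for all }n .
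\end{equation}

\smallskip
\emph{Step 2: an inequality on the universal cover.} Fix $n$. Let $\Omega=\widehat\C\setminus E_n$, with Green function $G_\Omega(\cdot,\cdot)$. Let $p:\mathbb D\to\Omega$ be a universal covering map with $p(0)=\infty$. We use two classical facts (see \cite[Chapter 9]{Si} or \cite{SY}).
\begin{itemize}
\item The radial boundary values of $p$ lie in $E_n$ almost everywhere. They push normalized arc length $d\ell$ on $\partial\mathbb D$ forward to $\omega_n$.
\item For $c\in\Omega$, the function $\exp(-G_\Omega(p(\cdot),c))$ is the modulus of a Blaschke product.
\end{itemize}
Let $B$ be the product of these Blaschke products for $c=c_1,\dots,c_n$, normalized by $B(0)>0$. By the symmetry of the Green function, $B(0)=e^{-W(E_n)}\ge b$. The function $|h|\exp(-\sum_jG_\Omega(\cdot,c_j))$ is bounded on $\Omega$, so $(h\circ p)B\in H^\infty(\mathbb D)$.

Fix $r,\eps\in(0,1)$ and $N>0$. Put
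\[
\Psi(\zeta)=\frac{2r\zeta}{1+r\zeta}=1-\frac{1-r\zeta}{1+r\zeta}.
\]
On $\overline{\mathbb D}$ we have $\re\Psi\le1$ and $|\Psi|\le2/(1-r)$.

Let $v$ be the analytic function on $\mathbb D$ whose real part is the Poisson integral of $N\one_O\circ p$, with $v(0)=N\omega_n(O)$. Put $u=(1+v)^{-\eps}$. Then $|u|\le1$, $|\arg u|\le\pi\eps/2$ and $u(0)\ge(1+N\delta)^{-\eps}$. Moreover $|u|\le(1+N)^{-\eps}$ at almost every boundary point where $p\in O$. The bound on $\arg u$ gives
\[
\re\big(u\,\Psi(B)\big)\le|u|\Big(1+\frac{\pi\eps}{1-r}\Big).
\]

Since $\Psi(0)=0$, the function $(h\circ p)\,u\,\Psi(B)$ belongs to $H^\infty(\mathbb D)$. Also $h\circ p\ge0$ on $\partial\mathbb D$, and $p$ pushes $(h\circ p)\,d\ell$ forward to $\mu_n$. As $\Psi$ is increasing on $[0,1]$, the mean value property yields
\begin{align*}
(1+N\delta)^{-\eps}\,\Psi(b)\le u(0)\Psi(B(0))
&=\int_{\partial\mathbb D}(h\circ p)\,\re\big(u\,\Psi(B)\big)\,d\ell\\
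&\le\Big(1+\frac{\pi\eps}{1-r}\Big)\Big(\mu_n(\R\setminus O)+(1+N)^{-\eps}\Big).
\end{align*}

\smallskip
\emph{Step 3: limits.} The set $\R\setminus O$ is closed. By weak convergence and \eqref{e:O},
\[
\limsup_{n\to\infty}\mu_n(\R\setminus O)\le\mu(\R\setminus O)\le\|\mu_{ac}\| .
\]
Hence
\[
(1+N\delta)^{-\eps}\,\frac{2rb}{1+rb}\le\Big(1+\frac{\pi\eps}{1-r}\Big)\Big(\|\mu_{ac}\|+(1+N)^{-\eps}\Big).
\]
Let $\delta\to0$, then $N\to\infty$, then $\eps\to0$, and finally $r\to1$. This gives \eqref{e:goal}. \qed

\section{Proof of Theorem \ref{t:sharp}}

We first construct a singular measure whose Cauchy transform grows slowly. It is a lacunary product of Riesz type.

\begin{lemma}\label{l:slow}
Let $\psi(y)\to\infty$ as $y\downarrow0$. There is a probability measure $\sigma$, supported in a compact null subset of $[-\frac14,\frac14]$, such that $\sup_{x\in\R}|\Ca\sigma(x+iy)|\le\psi(y)$ for all sufficiently small $y>0$.
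\end{lemma}

\begin{proof}
For smooth compactly supported $g$, put $\hat g(s)=\int e^{-ist}g(t)\,dt$. For $\im z>0$ we have $\Ca g(z)=i\int_0^\infty e^{isz}\hat g(s)\,ds$, so $|\Ca g(z)|\le\|\hat g\|_1$.

Let $g_0$ be a smooth probability density supported in $[-\frac14,\frac14]$. Let $q\ge0$ be a smooth $1$-periodic function with mean one that vanishes on $[0,\frac12]$. Let $\Lambda$ be the sum of the absolute values of its Fourier coefficients. Put $A_n=(2\Lambda)^n\|\hat g_0\|_1$, and choose $y_n\downarrow0$ such that $\psi(y)\ge A_n+1$ for $0<y\le y_n$.

Define probability densities $g_n(t)=\lambda_ng_{n-1}(t)q(k_nt)$ inductively, where $\lambda_n$ is the normalizing constant. By the Riemann--Lebesgue lemma for periodic functions, we can take the integer $k_n$ so large that
\[
\lambda_n\le2,\qquad |\supp g_n|\le\tfrac23|\supp g_{n-1}|,\qquad |\Ca g_n-\Ca g_{n-1}|\le2^{-n}\ \text{ on }\{\im z\ge y_n\}.
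\]
Then $\|\hat g_n\|_1\le A_n$. The Cauchy transforms converge, so $g_n\,dt$ converges weakly to a probability measure $\sigma$. It is supported in the null set $\bigcap_n\supp g_n$. For $y_{n+1}\le y\le y_n$,
\[
|\Ca\sigma(x+iy)|\le A_n+\sum_{j>n}2^{-j}\le\psi(y).\qedhere
\]
\end{proof}

Increasing $\varphi$ near $0$ strengthens both inequalities in \eqref{e:gauge}. So we may replace $\varphi(r)$ by $\min(1,\sqrt r+\sup_{s\le r}\varphi(s))$. Thus $\varphi$ is nondecreasing and $\sqrt r\le\varphi(r)\le1$. Choose $c>1$ and $\eps>0$ such that
\begin{equation}\label{e:c}
\Gamma(c)<w,\qquad \sqrt{\frac{c-1}{c+1}}=\tanh\frac{\Gamma(c)}2>(1+\eps)m .
\end{equation}

\emph{Step 1: an almost homogeneous example.} Let $\sigma$ be given by Lemma \ref{l:slow} with $\psi=\varphi^{-1/2}\ge1$. For small $r$ and all $x$,
\begin{equation}\label{e:g1}
\sigma([x-r,x+r])\le2r\im\Ca\sigma(x+ir)\le 2r\,\varphi(r)^{-1/2}.
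\end{equation}
In particular $\sigma$ is atomless, and $S=\supp\sigma$ is a null Cantor set.

Let $E_1$ and $\mu_1\in\Rf(E_1)$ be the set and the measure constructed in Section \ref{s:widom} from $\sigma$, $S$ and $\eps$. Then $(\mu_1)_s=\sigma$ and $1\le\|\mu_1\|\le1+\eps$. The function $\theta$ is given by \eqref{e:theta} with $F=\Ca\sigma$.

Let $x\in E_1$ with $|x|\le\frac12$, and let $r$ be small. Take $\Delta$ as in Proposition \ref{p:thin}(iii). Using $|S|=0$, Jensen's inequality and Lemma \ref{l:krein}(c), we get
\[
|E_1\cap\Delta|\ge\frac\eta8\int_\Delta\frac{dt}{(1+|F(t)|^{1/2})^2}\ge\frac\eta8\,\frac r{(1+9\psi(r)^{1/2})^2}.
\]
Hence
\begin{equation}\label{e:g2}
|E_1\cap[x-r,x+r]|\ge\frac{\eta}{800}\,r\,\varphi(r)^{1/2}.
\end{equation}
The points $x\in E_1$ with $|x|>\frac12$ lie in finitely many nondegenerate intervals contained in $E_1$. So \eqref{e:g2} holds for all $x\in E_1$ once $r$ is small enough, uniformly in $x$.

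\smallskip
\emph{Step 2: adjusting the Widom sum.} For $0<a<c-1$ put $T(z)=c+az$ and
\[
E=[-1,1]\cup T(E_1),\qquad K=T(S).
\]
The set $E$ is regular, being a union of two regular sets. Its gaps are $(1,c-a)$ and the images of the gaps of $E_1$. Since $G_E\le\Gamma$, the first gap contributes at most $\Gamma(c)$ to $W(E)$. The maximum principle on $\{|z-c|<c-1\}\setminus T(E_1)$ gives
\begin{equation}\label{e:screen}
G_E\le s_a\,G_{E_1}\circ T^{-1}\quad\text{there},\qquad
s_a=\frac{\max_{|z-c|=c-1}\Gamma(z)}{\min_{|\zeta|=(c-1)/a}G_{E_1}(\zeta)} .
\end{equation}
Here $s_a\to0$ as $a\to0$. Thus $W(E)\le\Gamma(c)+s_aW(E_1)<w$ for small $a$.

Let $\nu$ be the image of $\mu_1/\|\mu_1\|$ under $T$. Its Krein function is $0$ on $[-1,1]$ and $\frac12$ a.e.\ on $T(E_1)$. Apply Lemma \ref{l:krein}(a) with $f=\frac12\one_{[-1,1]}$. We obtain a probability measure $\mu=\nu^f\in\Rf(E)$ with
\[
\Ca\mu(z)=\sqrt{\frac{z-1}{z+1}}\ \Ca\nu(z).
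\]
The function $\Ca\nu$ is analytic near $[-1,1]$ and positive on it. So $\mu$ is absolutely continuous on $[-1,1]$, with positive density on $(-1,1)$. Off $[-1,1]$ we have $d\mu=\sqrt{(t-1)/(t+1)}\,d\nu$. Therefore $\supp\mu=E$, the measure $\mu$ is atomless, and
\[
\mu_s=\mu|_K=\frac1{\|\mu_1\|}\sqrt{\frac{t-1}{t+1}}\ T_*\sigma\le T_*\sigma .
\]
By \eqref{e:c}, $\mu(K)>m$ for small $a$.

Fix such an $a<1$, and map $E$ and $\mu$ into $[-1,1]$ by an affine contraction. Altogether, $E_1$ and $\sigma$ have been contracted by a fixed factor $\lambda<1$. Since $\varphi(r/\lambda)\ge\varphi(r)$, the estimates \eqref{e:g1} and \eqref{e:g2} give
\[
\mu_s([x-r,x+r])\le\frac2\lambda\,r\,\varphi(r)^{-1/2},\qquad |E\cap[x-r,x+r]|\ge\frac\eta{800}\,r\,\varphi(r)^{1/2}
\]
for all $x\in E$ and all small $r$. (On the added interval, both bounds are trivial for small $r$.) As $\varphi(r)\to0$, these bounds imply \eqref{e:gauge}. \qed

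\section{Reflectionless Jacobi matrices}\label{s:jacobi}

A two-sided Jacobi matrix is called reflectionless on $E$ if its two half-line Weyl functions satisfy $m_+(t+i0)=-\overline{m_-(t+i0)}$ for a.e.\ $t\in E$. The standard inverse spectral construction (compare \cite{SY}) turns Theorem \ref{t:widom} into a statement about operators.

\begin{corollary}
Let $\sigma\ne0$ be singular with $M(\sigma,\supp\sigma)<\infty$; for instance, let $|\supp\sigma|=0$. Then there is a bounded two-sided Jacobi matrix $J$ whose spectrum is a Widom set $E$, which is reflectionless on $E$, and whose singular part is unitarily equivalent to multiplication by $t$ on $L^2(\sigma)$.
\end{corollary}

\begin{proof}
Take $E$ and $\mu$ from Theorem \ref{t:widom}, and normalize $\mu$ to have mass one. Write $-1/\Ca\mu(z)=z-b_0+\Ca\rho(z)$, where $b_0\in\R$ and $\rho$ is a measure. Then $\rho_{ac}$ is equivalent to $\one_E\,dt$. Put $\rho_-=\frac12\rho_{ac}$ and $\rho_+=\rho-\rho_-$. On $\C\oplus L^2(\rho_+)\oplus L^2(\rho_-)$ define
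\[
J(u,f_+,f_-)=\Big(b_0u+\int f_+\,d\rho_++\int f_-\,d\rho_-,\ \ u+tf_+,\ \ u+tf_-\Big).
\]
In the basis formed by $e_0=(1,0,0)$ and the orthonormal polynomials of $\rho_\pm$, this is a two-sided Jacobi matrix. Its Weyl functions are $m_+=z-b_0+\Ca\rho_+$ and $m_-=\Ca\rho_-$. Almost everywhere on $E$, their imaginary parts agree and their sum $-1/\Ca\mu$ is purely imaginary. So $J$ is reflectionless on $E$.

The spectral measure of $e_0$ is $\mu$, and its cyclic subspace is $\{(u,f,f):u\in\C,\ f\in L^2(\rho)\}$. The orthogonal complement consists of the vectors $(0,f_+,f_-)$ with $f_+\rho_++f_-\rho_-=0$. On this complement, $J$ is unitarily equivalent to multiplication by $t$ on $L^2(\rho_{ac})$. Hence the spectrum of $J$ is $E$, and its singular part is multiplication by $t$ on $L^2(\mu_s)$.
\end{proof}

\end{document}
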